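\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}\newcommand{\Mp}{\M_{\rm p}}\newcommand{\Mn}{\M_{\rm np}}
\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\mathrm N}\newcommand{\SL}{\mathrm{SL}}
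\newcommand{\e}{\varepsilon}\newcommand{\1}{\mathbf 1}

\title[Multiplicative recurrence along polynomial patterns]{On multiplicative recurrence along products of linear forms and quadratic patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charamaras, Mountakis and Tsinas determined the linear polynomials $P,Q$ such that $\liminf_{n\to\infty}|f(P(n))-f(Q(n))|=0$ for every unimodular completely multiplicative $f$. Leung and T\'afula showed that the same pairs give sets of multiplicative recurrence. We extend both characterizations to products of arbitrarily many distinct linear forms with $|\deg P-\deg Q|=1$, and to all pairs with $\deg P+\deg Q\le2$ and no repeated root, irreducible quadratics included. Apart from a condition at infinity, the criterion is that $PQ(P-Q)$ has a root modulo every integer. We obtain Khintchine-type recurrence for all multiplicative systems, and we count the return times at all scales. A sextic example shows that the criterion is not valid for general polynomials.
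\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For measure-preserving actions of $(\Z,+)$, recurrence along a polynomial is decided by congruences: its values form a set of recurrence exactly when it has a root modulo every positive integer. Such polynomials are called \emph{intersective}. Much less is known for actions of $(\N,\times)$, even for rotations of the circle. These correspond to the set $\M$ of completely multiplicative functions $f\colon\N\to\mathbb S^1$, and for them the problem reads as follows.

\begin{question}\label{q:main}
For which $P,Q\in\Z[x]$ does every $f\in\M$ satisfy $\liminf_{n\to\infty}|f(P(n))-f(Q(n))|=0$?
\end{question}

Klurman and Mangerel \cite{KM} proved that $(x+1,x)$ is such a pair. Donoso, Le, Moreira and Sun \cite{DLMS} found further linear pairs, and showed that $\{an+b\}$ is a set of multiplicative recurrence if and only if $a\mid b(b-1)$. Charamaras, Mountakis and Tsinas \cite[Theorem 1.1]{CMT} answered Question \ref{q:main} for $P=ax+b$ and $Q=cx+d$. When $(a,b,c,d)=1$, their criterion is that $a=c$, and $b=d$ or $a\mid bd$, and they obtained solutions on a set of positive upper logarithmic density. Leung and T\'afula \cite{LT} upgraded this to positive lower density, to finite families of functions and to general systems. The finer distribution of values along two linear forms is studied in \cite{Leung,Tardy}. For polynomials of higher degree, Ter\"av\"ainen \cite{Ter} proved results on sign changes.

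\subsection{Results on multiplicative functions}
Let $P,Q\in\Z[x]$ have positive leading coefficients, and suppose that $PQ$ is non-constant and has no repeated root. We say that $PQ$ \emph{splits} if all its roots are rational. We call $(P,Q)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $PQ$ splits and $|\deg P-\deg Q|=1$, or
\item[(b)] $\deg P+\deg Q\le2$.
\end{enumerate}
We call $E\subseteq\N$ \emph{large} if $|E\cap[1,N]|\gg N/(\log N)^{C_0}$ for all sufficiently large $N$. Here $C_0=0$ when $PQ$ splits, so that large sets are those of positive lower density. Otherwise $C_0$ is a constant depending only on $PQ$, which is fixed in Section \ref{s:bases}.

\begin{theorem}\label{t:main}
For an admissible pair $(P,Q)$, the following are equivalent.
\begin{enumerate}
\item For all $f_1,\dots,f_k\in\M$ and $\e>0$, the set $\{n\colon\max_i|f_i(P(n))-f_i(Q(n))|<\e\}$ is large.
\item For all $f\in\M$, we have $\liminf_{n\to\infty}|f(P(n))-f(Q(n))|=0$.
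\item The polynomial $PQ(P-Q)$ is intersective, and $\lim_{x\to\infty}P(x)/Q(x)\in\{0,1,\infty\}$.
\end{enumerate}
\end{theorem}

Condition (3) says that $P/Q$ takes one of the values $0,1,\infty$ on each $\Z_p$, and also at infinity. For two non-proportional linear forms it is the criterion of \cite{CMT}. In that case the theorem is due to \cite{CMT,LT}, and we use the construction of \cite{LT}.

There is no bound on the degrees in (a). For instance, every $f\in\M$ satisfies
\[
\liminf_{n\to\infty}\big|f\big(n(n+2)\cdots(n+2k)\big)-f\big((n+1)(n+3)\cdots(n+2k-1)\big)\big|=0.
\]
Case (b) settles the problem for quadratics $P$ with distinct roots: $1$ is a limit point of $f(P(n))$ for every $f\in\M$ if and only if $P(P-1)$ is intersective. This holds for $x^2-1$, $x^2-3$, $2x^2+1$ and $6x^2+5x+2$, although the last one never takes the value $0$ or $1$ on $\Z$. It fails for $x^2+2$.

\subsection{Multiplicative recurrence for general systems}
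A \emph{multiplicative system} is a probability space $(\mathcal X,\mu)$ with invertible measure-preserving maps $T_n$, $n\in\N$, such that $T_{mn}=T_mT_n$.

\begin{theorem}\label{t:rec}
Let $(P,Q)$ be an admissible pair satisfying condition (3) of Theorem \ref{t:main}. For every multiplicative system, measurable set $A$ and $\e>0$, the set
\[
\big\{n\colon \mu(T_{P(n)}^{-1}A\cap T_{Q(n)}^{-1}A)>\mu(A)^2-\e\big\}
\]
is large.
\end{theorem}

Apply this to the rotations of $(\mathbb S^1)^k$ by $(f_1(n),\dots,f_k(n))$, with $A$ a product of short arcs. We obtain $(3)\Rightarrow(1)$ in Theorem \ref{t:main}, while $(1)\Rightarrow(2)$ is trivial. The same example shows that recurrence implies (2). Hence (3) also characterizes the admissible pairs along which every multiplicative system recurs infinitely often.

\subsection{Open questions}
Condition (3) makes sense in every degree, so one may hope that it answers Question \ref{q:main} whenever $PQ$ has no repeated root. This is false.

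\begin{proposition}\label{p:counter}
The polynomial $P=(x^2+x-3)(x^2+x-4)(5x^2+x-11)$ is intersective, but some $f\in\M$ satisfies $f(P(n))=-1$ for all $n\ge2$.
\end{proposition}

Our arguments leave the following open.

\begin{question}
Does Theorem \ref{t:main} hold whenever $PQ$ splits, with no condition on the degrees? Can one take $C_0=0$ for irreducible quadratics?
\end{question}

\subsection{Proof strategy}
We construct averages over $n$ for which $f(P(n)/Q(n))$ has a nearly non-negative mean, for most $f$ with respect to a given spectral measure. Pretentious functions are treated by a version of the $Q$-trick of Frantzikinakis, Klurman and Moreira \cite{FKM}, with residue classes chosen locally as in \cite{CMT}. The main work is to get cancellation for the remaining functions. Here we exploit the freedom to choose the weights on $n$.

In case (a), we write $n$ as a fraction whose denominator $d$ depends on several variables, in such a way that the numerator of each linear factor omits one variable. Cauchy--Schwarz then leaves only $f(d)$, which is Gowers uniform. The Chinese remainder theorem makes all the fractions integers at once. This is a higher-dimensional relative of the configurations in \cite{HB,LT}. The idea of extracting cancellation from the denominator goes back to Tao and Ter\"av\"ainen \cite{TT}.

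For an irreducible quadratic, we weight $n$ by balanced factorizations of $P(n)$. As in work on quadratic congruences \cite{DFI}, these correspond to bases $v,w$ of a lattice in a quadratic field, so we face a binary correlation over $\det(v,w)=1$. We run Tao's entropy decrement argument \cite{Tao} along the horocycle flow to replace $1$ by a variable prime. The large sieve then reduces the problem to sums over narrow sectors. We estimate these in the appendix by the method of Matom\"aki and Radziwi{\l}{\l} \cite{MR}, which was applied to sectors of $\Z[i]$ in \cite{JT}.

\subsection{Notational conventions}
We extend each $f\in\M$ to $\Q_{>0}$, and we ignore the finitely many $n$ at which some factor of $PQ$ is not positive. The letter $p$ denotes a prime, $\mathbb U$ is the closed unit disc, $e(x)=e^{2\pi ix}$ and $[M]=\{1,\dots,M\}$. Implied constants may depend on $P,Q$ and on objects that have been fixed.

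\section{Background material}

\subsection{Averages and pretentious functions}
Fix an admissible pair, and put $R=P/Q$ and $\kappa=\deg P-\deg Q$. Let $\cS$ be the set of primes $p$ for which $PQ$ has a root in $\Z_p$. By Hensel's lemma, only finitely many primes outside $\cS$ divide a value of $PQ$. Up to finitely many exceptions, $\cS$ consists of all primes if $PQ$ splits, and otherwise of the primes that split in the quadratic field defined by $PQ$.

Let $\Mp$ be the set of $f\in\M$ such that
\begin{equation}\label{e:pret}
\sum_{p\in\cS}\frac{|f(p)-\chi(p)p^{it}|^2}{p}<\infty
\end{equation}
for some Dirichlet character $\chi$ and $t\in\R$. This set is $\sigma$-compact, hence Borel. Put $\Mn=\M\setminus\Mp$. We also write $\D(f,g;X)^2=\sum_{p\le X}(1-\operatorname{Re}f(p)\overline{g(p)})/p$.

Throughout, $[X_j,X_j']$ is an arbitrary sequence of intervals with $X_j\to\infty$ and $X'_j/X_j\to\infty$. We write $\E^j_X$ for the average over $X\in[X_j,X_j']$ with respect to $dX/X$. As $j\to\infty$, these averages are asymptotically invariant under any fixed dilation of $X$.

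\subsection{Some known results}
The first result combines Hal\'asz's theorem, the Gowers uniformity of aperiodic functions \cite[Theorem 2.5]{FH}, and the generalized von Neumann theorem \cite[Proposition 7.1]{GT}.

\begin{known}\label{k:FH}
Let $f\in\M$ satisfy $\D(f,\chi(n)n^{it};\infty)=\infty$ for all $\chi,t$. Let $L_1,\dots,L_s$ be non-constant affine forms in $r$ variables with non-negative integer coefficients and pairwise non-proportional linear parts. If each $f_i$ is $f$ or $\bar f$, then $\E_{\mathbf m\in[N]^r}\prod_if_i(L_i(\mathbf m))\to0$.
\end{known}

\begin{known}[{\cite[Corollary 1.5]{Tao}, \cite[Remark 1.5 and Corollary 1.6]{TT}}]\label{k:Tao}
Let $f\in\M$, and let $L_1,L_2\in\Z[x]$ be non-proportional linear polynomials with positive leading coefficients. Then
\[
\sum_{X_j<n\le X'_j}\frac{f(L_1(n))f(L_2(n))}n=o\big(\log(X_j'/X_j)\big)
\]
under either of the following hypotheses:
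\begin{enumerate}
\item[(i)] $\inf_{|t|\le BX}\D(f,\chi(n)n^{it};X)\to\infty$ for all $\chi$ and $B$;
\item[(ii)] there is no $\chi$ with $\D(f^2,\chi;X)^2=o(\log\log X)$.
\end{enumerate}
\end{known}

\begin{known}[{\cite[Theorem 3.1]{LT}}]\label{k:LT}
Let $a\in\N$ and $b\ne d$, with $a\mid\operatorname{lcm}(b,d)$. There are arbitrarily large finite sets of positive integers in which any two elements, taken in a suitable order, have ratio $(an+b)/(an+d)$ for some $n\in\N$.
\end{known}

\begin{known}[\cite{DRS,EM}]\label{k:EM}
Let $\Gamma$ be a lattice in $G=\SL_2(\R)$. Let $\mathsf T$ be a conjugate of $\mathrm{SO}(2)$ or of the positive diagonal group, with $\mathsf T\Gamma/\Gamma$ compact. Then $g\mathsf T\Gamma/\Gamma$ equidistributes in $G/\Gamma$ as $g\to\infty$ in $G/\mathsf T$.
\end{known}

We use the Tur\'an--Kubilius inequality for additive functions $\phi$ on the integral ideals of $\Q$ or of a quadratic field. The usual proof \cite[Chapter III.3]{Ten} applies to both, and gives
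\begin{equation}\label{e:TK}
\sum_{\Nm\fa\le X}\Big|\phi(\fa)-\sum_{\Nm\fp\le X}\frac{\phi(\fp)}{\Nm\fp}\Big|^2\ll X\sum_{\Nm\fp^i\le X}\frac{|\phi(\fp^i)|^2}{\Nm\fp^i}.
\end{equation}
Finally, the large sieve for primitive characters states that
\begin{equation}\label{e:LS}
\sum_{m\le Z}\frac m{\varphi(m)}\sideset{}{^*}\sum_{\chi\bmod m}\Big|\sum_{n\le N}b_n\chi(n)\Big|^2\ll(N+Z^2)\sum_{n\le N}|b_n|^2.
\end{equation}
If $b_n$ is supported on primes exceeding $Z$, then $m/\varphi(m)$ may be replaced by $\log(Z/m)$; see \cite[\S4]{Bom}.

\section{Necessity of the local conditions}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{t:main}]
As in \cite{CMT}, the obstructions are Archimedean and modified Dirichlet characters. If $R(x)\to c\notin\{0,1,\infty\}$, take $f(n)=n^{it}$ with $c^{it}=-1$.

Suppose that $PQ(P-Q)$ has no root in $\Z_p$ for some $p$, and choose $p$ odd if possible. Then $R(\Z_p)$ is a compact subset of $\Q_p^\times\setminus\{1\}$. So for some $k\ge2$ its image in
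\[
\Q_p^\times/(1+p^k\Z_p)\cong\Z\times(\Z/p^k\Z)^\times
\]
is a finite set that misses the identity. Any character that is nowhere $1$ on this set restricts to an $f\in\M$ violating (2). For odd $p$ the group has an injective character, and we are done.

For $p=2$, we claim that the units in $R(\Z_2)$ are all congruent modulo $4$. Granting this, send $2$ to $e(\sqrt2)$. On $(\Z/2^k\Z)^\times$, use the non-trivial character modulo $4$ if the common class is $3$. Otherwise use a character that is injective on the cyclic subgroup of residues $1\bmod4$.

To prove the claim, suppose first that $PQ$ splits. Then $R(x)=R(0)\prod_i(1+2b_ix)^{\pm1}$ with $b_i\in\Z_2$, and we may assume that $R(0)$ is a unit. We have $(R(x)/R(0)-1)/2=bx+2x^2\phi(x)$, with $b\in\Z_2$ and $\phi$ a power series over $\Z_2$ that converges on $\Z_2$. If $b$ were odd, Hensel's lemma would give a solution of $R(x)=1$. So $b$ is even, and the claim follows.

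In the remaining case, we may assume that $P$ is an irreducible quadratic and $Q$ is constant. For two irreducible quadratics, there are infinitely many primes modulo which neither has a root. Our choice of $p$ therefore forces $P-Q$ to split. Its roots lie outside $\Z_2$, so $R-1$ has constant valuation on $\Z_2$. This again gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:counter}]
The three factors have discriminants $13$, $17$ and $221$. Since $(\frac{13}{17})=(\frac{17}{13})=1$, every prime splits in one of the three corresponding fields. The corresponding factor then has a simple root modulo that prime, so $P$ is intersective.

Put $f(p)=-1$ if $(\frac p{13})=(\frac p{17})=-1$, and $f(p)=1$ otherwise. By quadratic reciprocity, $f=1$ on the values of the first two factors. Also $f(p)=(\frac p{13})$ for every prime $p\neq13$ dividing $m=5n^2+n-11$. We have $20m=(10n+1)^2-221$. Let $m'=m/13$ if $13\mid m$, and $m'=m$ otherwise. In both cases $20m'$ is a non-zero square modulo $13$; in the first it is congruent to $-17\equiv9$. Hence $f(m)=(\frac{m'}{13})=(\frac{20}{13})=-1$.
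\end{proof}

\section{Correlations along products of linear forms}

We first list the properties that we need from the weights on $n$. For $g\in\M$, let $g_{>z}\in\M$ agree with $g$ at the primes above $z$ and equal $1$ at the other primes.

\begin{definition}
A \emph{$y$-sampling} is a family of probability measures $\nu_X$, defined for large $X$ and supported on integers $n\asymp X$, with the following properties.
\begin{enumerate}
\item[(S1)] We have $\sum_n\nu_X(n)^2\ll(\log X)^{C_0}/X$.
\item[(S2)] The law of $(n/X,n)$ in $\R_{>0}\times\prod_p\Z_p$ converges as $X\to\infty$. In the limit, no $p$-adic coordinate has an atom, and the component in $\prod_{p\le y}\Z_p$ has full support and is independent of all the other coordinates taken together.
\item[(S3)] If $g\in\M$ and $\D(g,1;\infty)<\infty$, then there are $\zeta_z(X)\in\mathbb S^1$ with
\[
\lim_{z\to\infty}\limsup_{X\to\infty}\int|g_{>z}(R(n))-\zeta_z(X)|\,d\nu_X(n)=0.
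\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:corr}
Assume that $\kappa\ne0$. Let $\sigma$ be a finite Borel measure on $\M$, let $q\in\N$ have no prime factor above $y$, and let $\e>0$. There is a $y$-sampling such that, for every $r$,
\[
\limsup_{j\to\infty}\int_{\Mn}\Big|\E^j_X\int f(R(n))\,d\nu_X^r(n)\Big|\,d\sigma(f)\le\e,
\]
where $\nu_X^r$ is $\nu_X$ conditioned on $n\equiv r\pmod q$.
\end{proposition}

In this section we assume that $PQ$ splits. Our measures will satisfy $\nu_X(n)\ll1/X$, which gives (S1). It also gives (S3): apply \eqref{e:TK} to each linear factor, with the completely additive function defined by $\phi(p)=\arg g_{>z}(p)\in(-\pi,\pi]$.

\subsection{Degrees differing by one}
Write $R(x)=c\prod_{i=1}^k(x+h_i)^{\epsilon_i}$, where $h_i\in\Q$, $\epsilon_i=\pm1$ and $\sum_i\epsilon_i=\kappa=\pm1$. Let $M$ be large, and let $w\ge y$ be large in terms of $M$. Choose $W\in\N$ divisible by $q$ and by all primes up to $w$, with $Wh_i\in q\Z$ for all $i$. Finally let $N$ be large, and choose $m_{i,l}\in[N]$ independently and uniformly for $i\in[k]$, $l\in[M]$. For $\mathbf l\in[M]^k$, put
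\[
d_{\mathbf l}=1+W\sum_im_{i,l_i},\qquad t_{\mathbf l}=W\sum_ih_im_{i,l_i}.
\]
If $\mathbf l\ne\mathbf l'$, then each of $d_{\mathbf l},d_{\mathbf l'}$ involves a variable that the other does not. So a prime $p>w$ divides both with probability at most $(1/p+1/N)^2$. Summing over $p\le1+kWN$, we find that the $d_{\mathbf l}$ are pairwise coprime with probability $1-O(M^{2k}/w)-o_{N\to\infty}(1)$.

Define the box norm $B(f)\ge0$ by
\[
B(f)^{2^k}=\E_{\mathbf l^0,\mathbf l^1\in[M]^k}\prod_{\omega\in\{0,1\}^k}f\big(d_{(l_1^{\omega_1},\dots,l_k^{\omega_k})}\big)^{(-1)^{|\omega|}}.
\]
For $f\in\Mn$, Theorem \ref{k:FH} shows that each term with $l_i^0\ne l_i^1$ for all $i$ has expectation $o_{N\to\infty}(1)$. The other terms contribute at most $k/M$. By dominated convergence and Markov's inequality, we can fix the $m_{i,l}$ so that the $d_{\mathbf l}$ are pairwise coprime and $\int_{\Mn}B(f)\,d\sigma(f)\le\e$.

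The congruences $x\equiv t_{\mathbf l}\pmod{d_{\mathbf l}}$, for $\mathbf l\in[M]^k$, now define one class modulo $\prod_{\mathbf l}d_{\mathbf l}$. Choose $x\in(X,2X]$ uniformly from this class, and choose $\mathbf l$ uniformly and independently. Let $\nu_X$ be the law of the integer
\[
n=(x-t_{\mathbf l})/d_{\mathbf l}.
\]
For each $\mathbf l$, the variable $n$ is uniform on a progression whose difference has no prime factor up to $y$. This gives (S2). Also $n\equiv x\pmod q$, so $\mathbf l$ stays uniform and independent of $x$ after we condition on $n\bmod q$.

The number
\[
d_{\mathbf l}(n+h_i)=x+h_i+W\sum_{i'}(h_i-h_{i'})m_{i',l_{i'}}
\]
does not depend on $l_i$. Hence, for fixed $x$, we have $f(R(n))=f(c)f(d_{\mathbf l})^{-\kappa}\prod_iG_i(\mathbf l)$, where $|G_i|=1$ and $G_i$ does not depend on $l_i$. One application of Cauchy--Schwarz for each $i$ removes the $G_i$. As $\kappa=\pm1$, we get $|\E_{\mathbf l}f(R(n))|\le B(f)$ for every $x$. This proves Proposition \ref{p:corr} in case (a).

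\subsection{Reducible quadratics}
Suppose that $R$ or $1/R$ is a constant multiple of a product of two linear forms. Let $\nu_X$ be uniform on $(X,2X]$, so that (S2) is clear. For a bounded sequence $b_n$, we have
\[
\E_X^j\int b_n\,d\nu_X(n)=\frac1{\log(X_j'/X_j)}\sum_{X_j<n\le X_j'}\frac{b_n}n+o(1).
\]
After substituting $qn+r$ for $n$ and using dominated convergence, it suffices to check that Theorem \ref{k:Tao} applies to every $f\in\Mn$.

Suppose that both hypotheses fail. Then $\D(f^2,\chi;X)^2=o(\log\log X)$ for some $\chi$. Also, along a sequence of $X$, we have $\D(f,\chi'(n)n^{it_X};X)=O(1)$ with $\chi'$ fixed and $t_X=O(X)$. We must have $|t_X|\to\infty$, since a limit point of $t_X$ would put $f$ in $\Mp$. By the triangle inequality,
\[
\D(1,\bar\chi\chi'^2(n)n^{2it_X};X)^2=o(\log\log X).
\]
But the Vinogradov--Korobov estimate shows that the left side is $\gg\log\log X$ (compare \cite[(1.12)]{MRT}). This contradiction completes the proof when $PQ$ splits.

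\section{Correlations along irreducible quadratics}

We now prove Proposition \ref{p:corr} in the remaining case. By symmetry, we may assume that $Q$ is constant and that $P=ax^2+bx+c$ is irreducible.

\subsection{From factorizations to lattice bases}\label{s:bases}
Put $D=b^2-4ac$, $K=\Q(\sqrt D)$, $\iota=\sqrt D/(2a)$ and $\alpha=b/(2a)+\iota$. Write $\bar z$ for the conjugate of $z$ and $\Nm z=z\bar z$. Then $P(n)=a\Nm(n+\alpha)$. We identify $x+y\iota\in K\otimes\R$ with $(x,y)\in\R^2$. The $\iota$-coordinate of $\bar vw$ is then $\det(v,w)$, and multiplication by $z$ has determinant $\Nm z$. The lattice $\Lambda=\Z+\Z\alpha$ is unimodular, and it is a module over $\cO=\Z[a\alpha]$.

Let $\mathsf T=\{e^{\theta\iota}\colon\theta\in\R\}\subset\SL_2(\R)$ and $\cC=\R_{>0}\mathsf T$. We write $z\in\cC$ as $\sqrt{\Nm z}\,e^{\theta(z)\iota}$. If $D<0$, then $\theta(z)$ is defined modulo the period of $e^{\theta\iota}$. The group $U_m=\mathsf T\cap(1+m\cO)$ is discrete and cocompact in $\mathsf T$, so $\theta$ identifies $\mathsf T/U_m$ with a circle $\R/\ell_m\Z$. Put
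\[
\mathcal B_X=\{(v,w)\in(\Lambda\cap\cC)^2\colon\det(v,w)=1,\ X/4<\Nm v,\Nm w\le X\}.
\]
If $(v,w)\in\mathcal B_X$ and $v\in1+a\Lambda$, then $\bar v\in\cO$, so $\bar vw\in\Lambda$. Hence, for some integer $n$,
\[
\bar vw=n+\alpha,\qquad P(n)=a\,\Nm v\,\Nm w,\qquad n=\sqrt{\Nm v\,\Nm w}+O(1).
\]
Let $\nu_X$ be the law of $n$ when we choose a $U_a$-orbit of such pairs uniformly.

To count the pairs, let $g=g_{X,\theta}=\operatorname{diag}(X^{-1/2},X^{1/2})\,e^{-\theta\iota}$. For $v=(x,y)$ with $x>0$, write $x(v)=x$ and $s(v)=y/x$. When $gz$ lies in a fixed compact subset of the right half-plane and $X$ is large, we have $z\in\cC$ and
\begin{equation}\label{e:coord}
x(gz)=\sqrt{\Nm z/X}+O(X^{-2}),\qquad s(gz)=X(\theta(z)-\theta)+O(X^{-2}).
\end{equation}
Let $\mathcal W_H$ be the set of pairs with $x(v),x(w)\in(1/2,1]$ and $s(v)\in[0,H)$. Fix $H$, $m$ and $d\ge1$. Let $\phi$ be a bounded $U_m$-invariant function on the pairs of primitive vectors of $\Lambda\cap\cC$ with determinant $d$. Integrating over $\theta$ for each pair gives
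\begin{equation}\label{e:unfold}
\int_0^{\ell_m}\sum_{(gv,gw)\in\mathcal W_H}\phi(v,w)\,d\theta=\frac HX\sum_{\substack{(v,w)\bmod U_m\\X/4<\Nm v,\Nm w\le X}}\phi(v,w)+o_{X\to\infty}(1).
\end{equation}
The boundary terms are negligible, since each vector has $O(1)$ partners and only $o(X)$ orbits of vectors have norm $X+O(1)$ or $X/4+O(1)$.

\begin{lemma}\label{l:count}
Let $I,I'\subseteq(1/2,1]$ be intervals, and fix one of the classes of determinant $1$ modulo $m\Lambda$. The number of $U_m$-orbits in $\mathcal B_X$ that lie in this class and satisfy $\sqrt{\Nm v/X}\in I$ and $\sqrt{\Nm w/X}\in I'$ is $(c_m|I||I'|+o(1))X$. Here $c_m>0$ does not depend on the class.
\end{lemma}

\begin{proof}
The bases in the class form one orbit of the principal congruence subgroup $\Gamma\subseteq\SL(\Lambda)$ of level $m$, which contains $U_m$. Use \eqref{e:unfold} with $d=H=1$, with $\phi$ the indicator of the class, and with $I,I'$ in place of $(1/2,1]$. The integrand is a bounded, almost everywhere continuous function of $g\Gamma$. Now apply Theorem \ref{k:EM}, noting that Haar measure on bases of determinant $1$ is $dx(v)\,dx(w)\,ds(v)$.
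\end{proof}

We deduce that $(\nu_X)$ is a $y$-sampling for every $y$. The ideal $(\bar v)$ divides $(a(n+\alpha))$, and it has $O(1)$ generators modulo $U_a$. So $\nu_X(n)\ll\tau(P(n))^2/X$. Property (S1) follows from van der Corput's bound $\sum_{n\le X}\tau(P(n))^4\ll X(\log X)^{C_0}$ \cite{vdC}, which fixes $C_0$.

By Lemma \ref{l:count}, the coordinates in (S2) are independent in the limit. The $p$-adic coordinate is $\bar vw-\alpha$, where $(v,w)$ is a Haar-random basis of $\Lambda\otimes\Z_p$ with determinant $1$ and $v\equiv1\pmod a$. It has no atoms, because $w\mapsto w+tv$ shifts it by $t\Nm v$. It has full support, because $(1,t+\alpha)$ is mapped to $t$.

Finally, each of the ideals $(v)$ and $(aw)$ has norm $O(X)$ and takes any given value with probability $O(1/X)$. Thus \eqref{e:TK} gives (S3) as before.

The condition $n\equiv r\pmod q$ is a union of classes of $(v,w)$ modulo $m\Lambda$, where $m=aq$. Fix such a class $(z_1,z_2)$ and fix $f\in\Mn$. For $i=1,2$, let $f_i(z)=f(\Nm z)$ if $z\in(z_i+m\Lambda)\cap\cC$ is primitive in $\Lambda$, and let $f_i(z)=0$ otherwise. By Lemma \ref{l:count} and dominated convergence, it remains to prove that
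\begin{equation}\label{e:goal}
\lim_{j\to\infty}\E_X^jS(X)=0,\qquad\text{where}\quad S(X)=\frac1{\ell_mX}\sum_{(v,w)\in\mathcal B_X/U_m}f_1(v)f_2(w).
\end{equation}
The assumption $f\in\Mn$ is used only through the following estimate, proved in Appendix \ref{app}.

\begin{proposition}\label{p:sector}
Let $f\in\Mn$, $m\in\N$, $z_0\in\Lambda$ and $W\in C_c^1(0,\infty)$. Then
\[
\lim_{h\to\infty}\limsup_{j\to\infty}\E^j_X\int_0^{\ell_m}\Big|\frac1h\sum_zf(\Nm z)W(\Nm z/X)\Big|\,d\theta=0,
\]
where $z$ runs over the primitive vectors of $\Lambda$ in $(z_0+m\Lambda)\cap\cC$ with $\theta(z)\in[\theta,\theta+h/X)$.
\end{proposition}

\subsection{Bilinear sums over prime determinants}

\begin{lemma}\label{l:det}
Fix $C\ge1$ and let $H\to\infty$ along a sequence. For each $H$, let $F_1,F_2\colon\Z^2\to\mathbb U$ be supported on primitive vectors in $[-C\sqrt H,C\sqrt H]^2$. Let $\beta$ be supported on the primes in $(H,2H]$, with $|\beta|\le\log H$. Suppose that
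\begin{equation}\label{e:hyp}
\sum_{v\equiv r\ (\mathrm{mod}\ k)}F_1(v)\phi(v/\sqrt H)=o(H)
\end{equation}
for all fixed $k,r$ and continuous $\phi$. Then $\sum_{v,w}\beta(\det(v,w))F_1(v)F_2(w)=o(H^2)$.
\end{lemma}

\begin{proof}
Fix a smooth compactly supported $\psi\ge\1_{[-C,C]^2}$, and put
\[
J(v,v')=\sum_w\psi(w/\sqrt H)\beta(\det(v,w))\overline{\beta(\det(v',w))}.
\]
By Cauchy--Schwarz, it suffices to show that $\sum_{v,v'}F_1(v)\overline{F_1(v')}J(v,v')=o(H^3)$. Below, $v$ and $v'$ are primitive vectors in the given square. Define $J^+$ like $J$, with $|\beta|$ in place of $\beta$, and with $\psi$ replaced by the indicator of the $1$-neighbourhood of its support. The parameters $\eta,\delta,Z,Z'$ are chosen in this order, and $H$ tends to infinity last.

\emph{Step 1: nearly parallel vectors.} Let $\|w\|$ be the maximum norm. For a square $B$ of side $\eta\sqrt H$ and $0<\|w\|\ll\sqrt H$, the Brun--Titchmarsh inequality along rows or columns gives
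\[
\sum_{v\in B}|\beta(\det(v,w))|\ll\eta^2H\,\|w\|/\varphi(\|w\|).
\]
The last ratio has bounded mean square, so the sum of $J^+$ over any pair of such squares is $O(\eta^4H^3)$. Hence $\sum J^+\ll H^3$, and the pairs with $|\det(v,v')|\le2\eta H$ contribute $o_{\eta\to0}(1)H^3$. We may therefore insert a continuous cutoff in $(v,v')/\sqrt H$ that vanishes unless $e:=|\det(v,v')|\ge\eta H$.

\emph{Step 2: a change of variables.} We have $v'\equiv bv\pmod e$ for a unique $b\in(\Z/e\Z)^\times$. The map $w\mapsto(d,d')=(\det(v,w),\det(v',w))$ has inverse $w=(dv'-d'v)/\det(v,v')$. So it sends $\Z^2$ bijectively onto the set $\{d'\equiv bd\pmod e\}$. Split $(H,2H]$ into $1/\delta$ equal intervals. For $d\in I$ and $d'\in I'$, the factor $\psi(w/\sqrt H)$ is a fixed continuous function of $(v,v')/\sqrt H$, up to $O(\delta/\eta)$. By the bound for $J^+$, these errors total $O(\delta H^3/\eta)$. It thus suffices to treat each kernel
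\[
J_{I,I'}(e,b)=\sum_{\substack{d\in I,\ d'\in I'\\d'\equiv bd\ (\mathrm{mod}\ e)}}\beta(d)\overline{\beta(d')}=\frac1{\varphi(e)}\sum_{\chi\bmod e}\chi(b)\hat\beta_I(\chi)\overline{\hat\beta_{I'}(\chi)}+O(\log^2H),
\]
multiplied by a continuous function. Here $\hat\beta_I(\chi)=\sum_{d\in I}\beta(d)\chi(d)$. The error comes from the terms with $d=d'$ dividing $e$. For the same reason, replacing $\chi$ by the primitive character inducing it changes $\hat\beta_I(\chi)$ by $O(\log H)$.

\emph{Step 3: large conductors.} Let $J^\flat$ be the contribution of the characters of conductor above $Z$. Use Parseval's identity in $b$, and the bound $\sum1/\varphi(e)\ll_\eta1/\varphi(k)$ for the sum over multiples $e$ of $k$ with $\eta H\le e\ll H$. This gives
\[
\sum_{e,b}|J^\flat(e,b)|^2\ll_\eta\max_I\sum_{Z<k\ll H}\frac1{\varphi(k)}\sideset{}{^*}\sum_{\chi\bmod k}|\hat\beta_I(\chi)|^4+H\log^4H.
\]
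The version of \eqref{e:LS} for primes, with moduli up to $\sqrt H$, gives $\sum_{k\le H^{1/4}}\sum^*_\chi|\hat\beta_I(\chi)|^2\ll H^2$. Since $\hat\beta_I(\chi)\ll H$, the terms with $k\le H^{1/4}$ contribute $O(H^4Z^{-1/2})$. The other terms contribute $O(H^{15/4}\log^2H)$, by \eqref{e:LS} applied to $\hat\beta_I(\chi)^2$.

Two pairs $(v,v')$ with the same determinant and the same $b$ differ by an element of $\SL_2(\Z)$, whose entries must be $O(1/\eta)$. So each $(e,b)$ arises from $O_\eta(1)$ pairs. By Cauchy--Schwarz, $\sum_{v,v'}|J^\flat|\ll_\eta H^3Z^{-1/4}$.

\emph{Step 4: small conductors.} Up to $O_{\eta,Z}(\log^2H)$, the rest of $J_{I,I'}$ equals $H\cdot\frac He\cdot\frac e{\varphi(e)}$ times a function of $(v,v')\bmod Z!$ of size $O_Z(1)$. Truncating $e/\varphi(e)=\sum_{l\mid e}\mu^2(l)/\varphi(l)$ to $l\le Z'$ costs $O_{\eta,Z}(H^3/Z')$ in total. What remains is $H$ times a bounded linear combination of sums
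\[
\sum_{v\equiv r,\ v'\equiv r'\ (\mathrm{mod}\ Z!Z'!)}F_1(v)\overline{F_1(v')}\,\Phi(v/\sqrt H,v'/\sqrt H)
\]
with $\Phi$ fixed and continuous. Each is $o(H^2)$, by \eqref{e:hyp} and the Stone--Weierstrass theorem.
\end{proof}

\subsection{An entropy decrement along the horocycle flow}
We now prove \eqref{e:goal}. Passing to a subsequence, assume that $\E^j_XS(X)\to S$.

Let $\cP$ be the set of primes $p\nmid mD$ of the form $p=\Nm\pi_p$ with $\pi_p\in\cC\cap(1+m\cO)$, and fix one $\pi_p$ for each. Write $H=2^i$ and $\cP_i=\cP\cap(H,2H]$. The prime ideal theorem for ray classes gives $|\cP_i|\asymp H/\log H$ for large $i$.

\emph{Step 1: a limiting system.} Let $\Omega$ be the space of tuples $(L,(L_p)_{p\in\cP},F_1,F_2)$. Here $L\subset\R^2$ is a unimodular lattice, $L_p$ is a sublattice of index $p$, and $F_1,F_2\colon L\to\mathbb U$ vanish off the primitive vectors. This is a bundle with compact fibres over the space of lattices, and $\SL_2(\R)$ acts continuously on it. The point $\omega_0=(\Lambda,(\pi_p\Lambda)_p,f_1,f_2)$ is fixed by $U_m$. Let $\mathbb P_X$ be the law of $g_{X,\theta}\,\omega_0$, with $\theta$ uniform modulo $\ell_m$.

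Apply Theorem \ref{k:EM} to the common stabilizer of $\Lambda$ and any finitely many of the $\pi_p\Lambda$. It follows that $\E^j_X\mathbb P_X$ converges along a subsequence to a probability measure $\mathbb P$. Under $\mathbb P$, the lattice $L$ is Haar distributed. Given $L$, the $L_p$ are independent and uniform among the $p+1$ possibilities, because $\SL_2(\Z)$ is transitive on finite products of the projective lines $\mathbb P^1(\mathbb F_p)$. We write $\E$ for expectation under $\mathbb P$.

The measure $\mathbb P_X$ is invariant under $g_{X,0}e^{t\iota/X}g_{X,0}^{-1}$, which tends to $u_t=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. So $\mathbb P$ is $u_t$-invariant. This flow preserves $x(v)$ and adds $t$ to $s(v)$.

\emph{Step 2: multiplicativity.} For $p\in\cP_i$, let $\Psi_p$ be the sum of $F_1(v)F_2(w)$ over $(v,w)\in L^2\cap\mathcal W_H$ with $\det(v,w)=p$. Let $\Psi_p'$ be the part with $v\in L_p$. Since $\det(v,w)=x(v)x(w)(s(w)-s(v))$, only vectors in the triangle
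\[
\triangle_i=\{0<x\le1,\ 0\le s<9H\}
\]
occur. A primitive $v$ lies in exactly one sublattice of index $p$, and this sublattice contains every $w$ with $\det(v,w)=p$. The slopes of distinct primitive vectors of $L$ in $L_p\cap\triangle_i$ differ by at least $p$, so there are at most nine of them. Hence $|\Psi'_p|\le81$, and the average of $\Psi_p'$ over all choices of $L_p$ is $\Psi_p/(p+1)$.

For $z\in\Lambda$, we have $f_1(\pi_pz)=f(p)f_1(z)$ unless $z\in\bar\pi_p\Lambda$, and likewise for $f_2$. Substitute $(\pi_pv,\pi_pw)$ for $(v,w)$ in \eqref{e:unfold}. By Lemma \ref{l:count}, the exceptional bases have proportion $O(1/p)$. Thus
\[
\int\Psi'_p\,d\mathbb P_X=\frac Hpf(p)^2S(X/p)+O(1/p)+o_{X\to\infty}(1).
\]
The function $\Psi'_p$ is bounded and $\mathbb P$-almost everywhere continuous. So dilation invariance gives
\begin{equation}\label{e:mult}
\E\Psi'_p=\frac Hpf(p)^2S+O(1/p).
\end{equation}

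\emph{Step 3: entropy.} Fix $\e>0$, and round $F_1,F_2$ to a finite $\e$-net of $\mathbb U$, keeping the value $0$. Let $\xi_i$ list the rounded values at the primitive vectors in $\triangle_i$, in order of slope. These slopes are $1$-separated, so $\xi_i$ takes finitely many values. Let $\mathcal F_i$ be the $\sigma$-algebra generated by $L$ and the $L_p$ with $p\le2^i$; it is invariant under the flow. Writing $\mathbb H$ for entropy, let
\[
I_i=\mathbb H(\xi_i\mid\mathcal F_i)-\mathbb H(\xi_i\mid\mathcal F_{i+1}).
\]
This is the mutual information of $\xi_i$ and $(L_p)_{p\in\cP_i}$, given $\mathcal F_i$. The list $\xi_{i+1}$ is the concatenation of $\xi_i$ and $\xi_i\circ u_{-9H}$. Therefore
\[
\mathbb H(\xi_{i+1}\mid\mathcal F_{i+1})\le2\,\mathbb H(\xi_i\mid\mathcal F_i)-2I_i,
\]
and so $\sum_i2^{-i}I_i<\infty$. Since $\sum_i2^{-i}|\cP_i|=\infty$, we have $I_i=o(|\cP_i|)$ along a sequence of $i$. We restrict to this sequence.

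Let $Z_i$ be the sum $\sum_{p\in\cP_i}\bar f(p)^2(\Psi_p'-\Psi_p/(p+1))$, formed with the rounded values. It is a function of $L$, $\xi_i$ and $(L_p)_{p\in\cP_i}$. If the last two were conditionally independent given $\mathcal F_i$, then, given $\mathcal F_i$ and $\xi_i$, it would be a sum of independent bounded terms of mean zero. Hoeffding's lemma and the variational inequality for relative entropy therefore give $t|\E Z_i|\le I_i+O(t^2|\cP_i|)$ for every $t>0$. Hence $\E Z_i=o(|\cP_i|)$. Undoing the rounding and using \eqref{e:mult}, we get
\begin{equation}\label{e:dec}
|S|\ll\e+\E|V_i|+o(1),\qquad\text{where}\quad V_i=\frac1{|\cP_i|}\sum_{p\in\cP_i}\frac{\bar f(p)^2\Psi_p}{p+1}.
\end{equation}

\emph{Step 4: conclusion.} Proposition \ref{p:sector} and \eqref{e:coord} show that
\begin{equation}\label{e:local}
\E\max_{r\in L/kL}\frac1H\Big|\sum_{v\in r,\ x(v)>0}F_1(v)W(x(v)^2)\1_I(s(v)/H)\Big|\to0
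\end{equation}
for each multiple $k$ of $m$, each $W\in C_c^1(0,\infty)$ and each bounded interval $I$. Along a further subsequence, the convergence holds almost surely for all such $k$, all $I$ with rational endpoints, and a countable dense family of $W$.

The lattice $\operatorname{diag}(H^{1/2},H^{-1/2})L$ is Haar distributed. So, outside an event $\Omega_i$ of probability at most $\e$, it equals $\gamma\Z^2$ with $\gamma$ in a compact set that does not depend on $i$. This identifies $v\in L$ with a vector $\mathbf v\in\Z^2$ satisfying $x(v)\,(1,s(v)/H)=\gamma\mathbf v/\sqrt H$. Restrict $F_1$ to $\{1/2<x\le1,\ 0\le s<H\}$ and $F_2$ to $\triangle_i\cap\{x>1/2\}$. Approximating continuous functions by the test functions in \eqref{e:local}, we see that almost surely \eqref{e:hyp} holds along the $i$ for which $\Omega_i$ does not occur.

Apply Lemma \ref{l:det} with $\beta(p)=\bar f(p)^2H\log H/(p+1)$ for $p\in\cP_i$. It shows that $V_i\1_{\Omega\setminus\Omega_i}\to0$ almost surely. Since $|V_i|\le81$, \eqref{e:dec} gives $|S|\ll\e$. Hence $S=0$, which proves \eqref{e:goal} and Proposition \ref{p:corr}.

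\section{Concluding the proof of Theorem \ref{t:rec}}

Let $E$ be the set in the theorem. By the spectral theorem and the mean ergodic theorem, there is a finite measure $\sigma$ on $\M$ with $\sigma(\{1\})\ge\mu(A)^2$ and
\begin{equation}\label{e:spec}
\mu(T_x^{-1}A\cap T_{x'}^{-1}A)=\int_\M f(x/x')\,d\sigma(f)\qquad(x,x'\in\N).
\end{equation}

\subsection{Two linear forms}
If $\kappa=0$, then (3) says that $R=(ax+b)/(ax+d)$, with $b\ne d$ and $a\mid\operatorname{lcm}(b,d)$. Take $x_1,\dots,x_k$ from Theorem \ref{k:LT}, and put $M=a\prod_{i<i'}|x_i-x_{i'}|$. If $x_i/x_{i'}=R(n)$ and $an+d>0$, then for all $t\in\N$,
\[
\frac{x_i+tM}{x_{i'}+tM}=R\Big(n+\frac{(b-d)M}{a(x_i-x_{i'})}\,t\Big),
\]
and the coefficient of $t$ is a positive integer. Only $O(k)$ pairs have $an+d\le0$. By Cauchy--Schwarz, the pairwise intersections of the sets $T_{x_i+tM}^{-1}A$ have average measure at least $\mu(A)^2$. So if $k$ is large, then for each $t$ one of finitely many increasing progressions has its $t$-th term in $E$. Thus $E$ has positive lower density.

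\subsection{Choosing the scales and the progressions}
Now let $\kappa\ne0$, and suppose that $E$ is not large. There are $N_j\to\infty$ and $\omega_j\to\infty$, with $\omega_j\le N_j^{1/3}$, such that $|E\cap[N_j]|\le\omega_j^{-3}N_j(\log N_j)^{-C_0}$. Take $[X_j,X_j']=[N_j/\omega_j^2,N_j/\omega_j]$. By (S1) and Cauchy--Schwarz, every sampling satisfies
\begin{equation}\label{e:null}
\E_X^j\nu_X(E)\to0.
\end{equation}

For $p\in\cS$, choose $\epsilon_p=\pm1$ so that $R^{\epsilon_p}$ has a zero in $\Z_p$. This zero is simple, so $R^{\epsilon_p}$ takes all values in $p^{e_0}\Z_p$ for some $e_0$. By Hensel's lemma, $e_0=1$ works for all but finitely many $p$, so we may take $e_0$ independent of $p$. For $p\notin\cS$, condition (3) says that $R$ takes the value $1$ on $\Z_p$. For an integer $y\ge e_0$, put
\[
\Phi_y=\Big\{\prod_{p\in\cS,\ p\le y}p^{\epsilon_pe_p}\colon y<e_p\le2y\Big\}.
\]
By the Chinese remainder theorem, there is a modulus $q$ with no prime factor above $y$, and there are residues $r_s$ for $s\in\Phi_y$, such that $n\equiv r_s\pmod q$ implies
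\begin{equation}\label{e:cong}
R(n)/s\in1+p^y\Z_p\quad(p\in\cS,\ p\le y),\qquad R(n)\in1+p^y\Z_p\quad(p\notin\cS,\ p\le y).
\end{equation}
For large $y$, it follows that $R(n)$ is composed of primes in $\cS$. Take the $y$-sampling given by Proposition \ref{p:corr} for this $q$, with $1/y$ in place of $\e$. Put
\[
C_{y,j}(f)=\E_{s\in\Phi_y}\E^j_X\int f(R(n))\,d\nu_X^{r_s}(n).
\]

\subsection{The pretentious functions}
We claim that
\begin{equation}\label{e:pos}
\liminf_{y\to\infty}\liminf_{j\to\infty}\operatorname{Re}C_{y,j}(f)\ge0\qquad\text{for all }f\in\Mp.
\end{equation}
Let $\chi,t$ be as in \eqref{e:pret}. Write $\chi=\chi_0\chi_1$, where the modulus of $\chi_0$ is composed of primes in $\cS$ and that of $\chi_1$ of primes outside $\cS$. Let $y$ exceed both moduli. Define $g\in\M$ by $g(p)=f(p)\bar\chi(p)p^{-it}$ for $p\in\cS$ with $p>y$, and $g(p)=1$ otherwise.

For $n\equiv r_s\pmod q$, the number $u=R(n)/s$ is composed of primes in $\cS$ above $y$. By \eqref{e:cong}, we have $\chi_0(u)=1$ and $\chi_1(u)=\bar\chi_1(s)$. Therefore
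\[
f(R(n))=f^*(s)\,R(n)^{it}g(R(n)),\qquad\text{where}\quad f^*(s)=f(s)\bar\chi_1(s)s^{-it}.
\]

Suppose first that $f^*(p)\ne1$ for some $p\in\cS$. Summing a geometric series gives $\E_{s\in\Phi_y}f^*(s)\ll_f1/y$. So it suffices to show that $\int R(n)^{it}g(R(n))\,d\nu_X^{r_s}$ is independent of $s$, up to $o_{X\to\infty}(1)$. By (S3), we can replace $g_{>z}(R(n))$ by $\zeta_z(X)$. For fixed $y$, the error tends to $0$ as $X\to\infty$ and then $z\to\infty$. The remaining integrand is, up to $o(1)$, equal to $X^{i\kappa t}$ times a function of $n/X$ and of the coordinates of $n$ in $\Z_p$ for $y<p\le z$. This function is almost everywhere continuous, so (S2) gives the required independence.

Suppose next that $f^*(p)=1$ for all $p\in\cS$. Then $f(R(n))=\chi_1(R(n))R(n)^{it}=R(n)^{it}$. If $t=0$, then $C_{y,j}(f)=1$. If $t\ne0$, then each inner integral is a constant times $X^{i\kappa t}$, up to $o(1)$, and so $C_{y,j}(f)\to0$. This proves \eqref{e:pos}.

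\subsection{Concluding the proof}
We have $C_{y,j}(1)=1$. On $\Mp\setminus\{1\}$, we use \eqref{e:pos} and Fatou's lemma twice. On $\Mn$, we use Proposition \ref{p:corr}. This gives
\[
\liminf_{y\to\infty}\liminf_{j\to\infty}\int_\M\operatorname{Re}C_{y,j}\,d\sigma\ge\mu(A)^2.
\]
On the other hand, each class $r_s\bmod q$ has positive limiting mass by (S2). So \eqref{e:spec} and \eqref{e:null} show that the inner $\liminf$ is at most $\mu(A)^2-\e$ for every $y$. This contradiction proves Theorem \ref{t:rec}, and with it Theorem \ref{t:main}. \qed

\appendix
\section{Multiplicative functions in narrow sectors}\label{app}

In this appendix we prove Proposition \ref{p:sector}.

\subsection{Passing to Hecke characters}
By splitting the class of $z_0$, we may assume that $aD\mid m$. Then $\Lambda$ and $\cO_K$ have the same completion at each $p\nmid m$. The conditions on $z$ at the other primes define a compact open subset of $\prod_{p\mid m}K\otimes\Q_p$, in which the non-invertible elements form a closed null set. We discard classes of arbitrarily small total density that cover this null set. By the triangle inequality, their contribution is bounded by a constant times their density. The rest is a finite union of multiplicative classes modulo a power of $m$. We treat one such class, and we rename this power $m$.

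From now on, all ideals of $\cO_K$ are prime to $m$. \emph{Ray classes} are taken modulo the ideals $(z)$ with $z\in K\cap\cC$ and $z\equiv1\pmod m$. The units of this kind form a group $\{e^{k\ell\iota}\colon k\in\Z\}$, where $\ell>0$ is minimal. So $\lambda((z))=e(\theta(z)/\ell)$ is a character of the principal ray class, and we extend it to a character of all fractional ideals. The \emph{content} $c(\fa)$ of an integral ideal is the largest rational integer dividing it, and $\fa$ is \emph{primitive} if $c(\fa)=1$.

In our class we have $(z)=\mathfrak d\fa$, where $\mathfrak d$ is fixed and supported over $m$. Modulo the above units, the vectors $z$ correspond bijectively to the primitive ideals $\fa$ in one ray class. We detect this class with ray class characters $\psi$. Put $g(\fa)=f(\Nm\fa)\psi(\fa)$ and, after rescaling $W$,
\[
u_k(X)=\frac1X\sum_{\fa\text{ primitive}}g(\fa)\lambda^k(\fa)W(\Nm\fa/X).
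\]
By Parseval's identity in $\theta$, we need to bound $\sum_k|u_k(X)|^2\min(1,X/(h|k|))^2$ on average. By Lemma \ref{l:mv} below and a dyadic decomposition, the terms with $|k|>X/\sqrt h$ contribute $O(1/h)$. So it suffices to prove that
\begin{equation}\label{e:MR}
\lim_{j\to\infty}\E^j_X|u_0(X)|^2=0\qquad\text{and}\qquad\lim_{h\to\infty}\limsup_{X\to\infty}\sum_{0<|k|\le X/h}|u_k(X)|^2=0.
\end{equation}

\begin{lemma}\label{l:mv}
If $b(\fa)$ is supported on $Y/B\le\Nm\fa\le Y$, then
\[
\sum_{|k|\le T}\Big|\sum_\fa b(\fa)\lambda^k(\fa)\Big|^2\ll\sqrt B\,(T+Y)\sum_\fa c(\fa)|b(\fa)|^2.
\]
\end{lemma}

\begin{proof}
Write $\fa=c\,\fa'$ with $\fa'$ primitive. We may fix the ray class of $\fa'$ and the class of $c$ modulo $m$, so that $\lambda((c))$ is constant. Let $\fa'\neq\fb'$ be primitive, of norm at most $Y$, with $\fa'/\fb'=(z)$. Then $z\,\Nm\fb'$ is an irrational algebraic integer of norm at most $Y^2$. Its $\iota$-coordinate has size $\gg1$, so $|\theta(z)|\gg1/Y$. Hence the points $\lambda(\fa')$ are separated by $\gg1/Y$. The additive large sieve bounds our sum by $O\big((T+Y)\sum_{\fa'}|\sum_cb(c\fa')|^2\big)$. If $c$ occurs in an inner sum, then that sum has at most $\sqrt B\,c$ terms. Cauchy--Schwarz finishes the proof.
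\end{proof}

\begin{lemma}\label{l:exp}
For each $A\ge1$ there is $\delta_A\in(0,1/2]$ such that $\sum_{\Nm\fa\le Y}\psi\lambda^k(\fa)\ll_AY^{1-\delta_A}$ for all ray class characters $\psi$ and all $0<|k|\le Y^A$.
\end{lemma}

\begin{proof}
On each ray class, the sum is a unimodular multiple of $\sum e(k\theta(z)/\ell)$. Here $z=x+y\iota$ runs over a lattice coset in $K$, with $z\in\cC$, $0\le\theta(z)<\ell$ and $\Nm z\le c_1Y$. The corresponding integral vanishes. Since $|\nabla\theta|\ll1/|z|$, the sum is $O(|k|\sqrt Y)$. This suffices for $|k|\le Y^{1/4}$.

Otherwise, choose $2\le i\ll A$ with $Y^{-3/4}\le|k|Y^{-i/2}\le Y^{-1/4}$. We have $\partial_x\theta=-y/\Nm z$. So $\partial_x^i\theta$ is a non-zero rational function, homogeneous of degree $-i$, whose only pole in our sector is the origin. Discard the points with $|z|\le Y^{1/2-\e}$, and those within angle $Y^{-\e}$ of one of the finitely many rays on which this function vanishes. These number $O(Y^{1-\e})$. The other points form $O_A(\sqrt Y)$ horizontal progressions, of fixed step and length $O(\sqrt Y)$, along which $|k\,\partial_x^i\theta|=|k|Y^{-i/2+O_A(\e)}$. Put $J=2^{i-1}$. Van der Corput's derivative tests \cite[Theorems 5.9, 5.11 and 5.13]{Tit} bound the sum along each progression by
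\[
O_A\Big(Y^{1/2+O_A(\e)}\big(Y^{-1/(8J-8)}+Y^{-1/J+3/(8J-8)}\big)\Big).
\]
Both inner exponents are negative, so a small $\e$ gives a power saving.
\end{proof}

\subsection{Small sets of frequencies}
Put $\delta=\delta_2$ and $\eta=\delta/6$. From now on, $\fp$ denotes a split prime ideal and $p=\Nm\fp$. The next lemma is a vector-valued form of Elliott's dual Tur\'an--Kubilius inequality \cite{Ell}.

\begin{lemma}\label{l:ell}
If $\cU\subseteq[-X,X]\cap\Z$ and $|\cU|\le X^{3\eta}$, then
\[
\sum_{\Nm\fp\le X^\eta}\frac1p\sum_{k\in\cU}\big|u_k(X)-g\lambda^k(\fp)\,u_k(X/p)\big|^2\ll1.
\]
\end{lemma}

\begin{proof}
Let $W$ be supported in $(0,C]$. On the ideals of norm at most $CX$, consider the $O(X^{4\eta})$ vectors $p^{-1/2}(p\1_{\fp\mid\fa}-1)\lambda^{-k}(\fa)$. Each has squared norm $O(X)$. Distinct vectors have inner product $O(X^{1+\eta-\delta})$. If their values of $k$ differ, this follows from Lemma \ref{l:exp}. If not, it follows from the count $c_2Y+O(\sqrt Y)$ for ideals of norm at most $Y$, as the main terms cancel. Since $5\eta<\delta$, the Gram matrix has norm $O(X)$.

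Pair these vectors with $X^{-1}g(\fa)W(\Nm\fa/X)\1_{c(\fa)=1}$, which has squared norm $O(1/X)$. This gives the lemma, except that the multiples of $\bar\fp$ are missing from $u_k(X/p)$. The missing part is $p/X$ times a sum over ideals of norm $O(X/p^2)$ with bounded coefficients. On this range the vectors $\lambda^{-k}$, $k\in\cU$, have a Gram matrix of norm $O(X/p^2)$, because $3\eta\le\delta(1-2\eta)$. So the missing part has squared $\ell^2(\cU)$ norm $O(p^{-2})$, which is acceptable.
\end{proof}

We deduce the first part of \eqref{e:MR}. The function $\rho\mapsto u_0(e^\rho)$ is bounded and Lipschitz. By Bochner's theorem, every sequence of $j$ has a subsequence along which $\E_X^ju_0(Xe^\rho)\overline{u_0(X)}\to\int e^{it\rho}\,d\varrho(t)$ for all $\rho$, where $\varrho$ is a finite measure. Lemma \ref{l:ell} with $\cU=\{0\}$ gives
\[
\int\sum_\fp\frac{|1-f(p)\psi(\fp)p^{-it}|^2}p\,d\varrho(t)<\infty.
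\]
If $\varrho\ne0$, then the series converges for some $t$. Comparing $\fp$ with $\bar\fp$, and using the prime ideal theorem for ray classes, we see that $\psi(\fa)=\psi(\bar\fa)$ for all $\fa$. As $\operatorname{Gal}(K/\Q)$ is cyclic, the Galois character attached to $\psi$ by class field theory extends to $\operatorname{Gal}(\overline\Q/\Q)$. Thus $\psi(\fp)=\chi(p)$ for a Dirichlet character $\chi$ and all large $p$. This contradicts $f\in\Mn$, so $\varrho=0$, as required.

Next we show that, uniformly in the sets $\cU$ of Lemma \ref{l:ell},
\begin{equation}\label{e:small}
\sum_{k\in\cU\setminus\{0\}}|u_k(X)|^2=o(1).
\end{equation}
The character $\xi_k(\fa)=\psi\lambda^k(\fa/\bar\fa)$ is $\lambda^{2k}$ times a ray class character. Comparing the terms $\fp$ and $\bar\fp$ in Lemma \ref{l:ell} gives
\[
\sum_{k\in\cU}|u_k(X)|^2\sum_{\Nm\fp\le X^\eta}\frac{|1-\xi_k(\fp)|^2}p\ll1.
\]
Let $0<|k|\le X$, and split the series $L(1+1/\log X,\xi_k)$ at norm $X^{1/A}$. Lemma \ref{l:exp} and partial summation bound it by $O(A^{-1}\log X)+O_A(1)$. So it is $o(\log X)$, uniformly in $k$. By the Euler product, the inner sum above tends to infinity uniformly in $k$. This proves \eqref{e:small}.

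\subsection{The remaining frequencies}
We follow the iteration of \cite{MR}. Let $L$ be a large constant and put $L_i=4^iL$. Let $J$ be maximal with $e^{2L_J}\le\sqrt{\log X}$, so that $e^{L_J}>(\log X)^{1/16}$. For $1\le i\le J$, the primes of \emph{level} $i$ are the $\fp$ with $L_i<\log\log p\le2L_i$. They satisfy $\mathcal L_i:=\sum_\fp1/p\asymp L_i$. Divide this range of norms into at most $e^{3L_i}$ consecutive blocks $B$ of the form $Y_B<p\le(1+1/L_i)Y_B$, shortening the last one. Put $A_B(k)=Y_B^{-1}\sum_{\fp\in B}g\lambda^k(\fp)$. We claim that
\begin{equation}\label{e:fact}
\sum_{|k|\le X}\Big|u_k(X)-\frac1{\mathcal L_i}\sum_{B\text{ of level }i}A_B(k)u_k(X/Y_B)\Big|^2\ll\frac1{L_i}.
\end{equation}
Write the difference as $X^{-1}\sum b(\fa)\lambda^k(\fa)$. For primitive $\fa$, we have $b(\fa)\ll|1-\omega_i(\fa)/\mathcal L_i|+1/L_i$, where $\omega_i$ counts the prime divisors of level $i$. Every other ideal that occurs has content $p$ for some $\fp$ of level $i$, and it has $b(\fa)\ll1/L_i$. By \eqref{e:TK},
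\[
\sum_\fa c(\fa)|b(\fa)|^2\ll\frac X{L_i}+\frac1{L_i^2}\sum_{\fp\text{ of level }i}p\cdot\frac X{p^2}\ll\frac X{L_i}.
\]
So \eqref{e:fact} follows from Lemma \ref{l:mv}.

We also need a moment bound. If $Z=Y_B^rV\ge X$, then
\begin{equation}\label{e:mom}
\sum_{|k|\le X}|A_B(k)^ru_k(V)|^2\ll8^r\,r!^2.
\end{equation}
Indeed, the product is a sum over $Z\ll\Nm\fa\ll2^rZ$ with coefficients $O(r!\,\tau(\fa_B)/Z)$, where $\fa_B$ is the part of $\fa$ composed of primes in $B$. On its support, $c(\fa)=c(\fa_B)$. Summing over $\fa_B$ gives
\[
\sum_\fa c(\fa_B)\tau(\fa_B)^2\ll2^rZ\prod_{\fp\in B}\big(1+O(1/p)\big)\ll2^rZ,
\]
and Lemma \ref{l:mv} gives \eqref{e:mom}. The same proof works with $V=1$ and with $u_k(V)$ replaced by $1$.

Put $\eta_i=\eta(1-2^{-i})$. Call $k$ \emph{$i$-good} if $|A_B(k)|\le Y_B^{-\eta_i}$ for all blocks of level $i$. Among the integers $|k|\le X/h$, let $\mathcal T_i$ be the set of those for which $i$ is the least such index. Let $\cU$ be the set of those with no such index $i\le J$. Take $h\ge\exp(e^{2L_1})$. We claim that each block $B$ of level $i$, with $Y=Y_B$, satisfies
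\begin{equation}\label{e:block}
\sum_{k\in\mathcal T_i}|A_B(k)u_k(X/Y)|^2\ll e^{3L_i}Y^{-\eta2^{-i}}.
\end{equation}
For $i=1$, this follows from Lemma \ref{l:mv}, since $X/h\le X/Y$. For $i\ge2$, each $k\in\mathcal T_i$ satisfies $|A_{B'}(k)|>Y_{B'}^{-\eta_{i-1}}$ for some block $B'$ of level $i-1$. Put $r=\lceil\log Y/\log Y_{B'}\rceil$. By \eqref{e:mom}, the $k$ belonging to a given $B'$ contribute
\[
\ll Y^{-2\eta_i}(YY_{B'})^{2\eta_{i-1}}8^rr!^2\le Y^{-2\eta2^{-i}+O(L_ie^{-L_{i-1}})}.
\]
Here we used $\log Y_{B'}\le e^{-2L_{i-1}}\log Y$, $r\le2e^{-L_{i-1}}\log Y$ and $\log r\le2L_i$. For large $L$, this proves \eqref{e:block}.

Since $\log Y\ge e^{L_i}$, the bounds \eqref{e:fact} and \eqref{e:block} and Cauchy--Schwarz give
\[
\sum_{i\le J}\sum_{k\in\mathcal T_i}|u_k(X)|^2\ll\sum_{i\ge1}\Big(\frac1{L_i}+e^{9L_i}\exp(-\eta2^{-i}e^{L_i})\Big)\ll\frac1L.
\]
Finally, each $k\in\cU$ satisfies $|A_B(k)|>Y_B^{-\eta}$ for one of the $X^{o(1)}$ blocks of level $J$. Apply the variant of \eqref{e:mom} with $V=1$ and $r=\lceil\log X/\log Y_B\rceil\le2(\log X)^{15/16}$. It gives $|\cU|\le X^{2\eta+o(1)}$, so \eqref{e:small} applies. As $L$ is arbitrary, this proves the second part of \eqref{e:MR}, and Proposition \ref{p:sector} follows. \qed

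\begin{thebibliography}{99}
\bibitem{Bom} E.~Bombieri. \emph{Le grand crible dans la th\'eorie analytique des nombres}. Ast\'erisque \textbf{18}, 1974.
\bibitem{CMT} D.~Charamaras, A.~Mountakis, and K.~Tsinas. On multiplicative recurrence along linear patterns. \emph{J. Lond. Math. Soc.} (2), \textbf{112}:e70292, 2025.
\bibitem{vdC} J.~G. van der Corput. Une in\'egalit\'e relative au nombre des diviseurs. \emph{Nederl. Akad. Wetensch. Proc.}, \textbf{42}:547--553, 1939.
\bibitem{DLMS} S.~Donoso, A.~N. Le, J.~Moreira, and W.~Sun. Additive averages of multiplicative correlation sequences and applications. \emph{J. Anal. Math.}, \textbf{149}:719--761, 2023.
\bibitem{DFI} W.~Duke, J.~Friedlander, and H.~Iwaniec. Equidistribution of roots of a quadratic congruence to prime moduli. \emph{Ann. of Math.}, \textbf{141}:423--441, 1995.
\bibitem{DRS} W.~Duke, Z.~Rudnick, and P.~Sarnak. Density of integer points on affine homogeneous varieties. \emph{Duke Math. J.}, \textbf{71}:143--179, 1993.
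\bibitem{Ell} P.~D.~T.~A. Elliott. \emph{Duality in analytic number theory}. Cambridge University Press, 1997.
\bibitem{EM} A.~Eskin and C.~McMullen. Mixing, counting, and equidistribution in Lie groups. \emph{Duke Math. J.}, \textbf{71}:181--209, 1993.
\bibitem{FH} N.~Frantzikinakis and B.~Host. Higher order Fourier analysis of multiplicative functions and applications. \emph{J. Amer. Math. Soc.}, \textbf{30}:67--157, 2017.
\bibitem{FKM} N.~Frantzikinakis, O.~Klurman, and J.~Moreira. Partition regularity of Pythagorean pairs. \emph{Forum Math. Pi}, \textbf{13}:e5, 2025.
\bibitem{GT} B.~Green and T.~Tao. Linear equations in primes. \emph{Ann. of Math.}, \textbf{171}:1753--1850, 2010.
\bibitem{HB} D.~R. Heath-Brown. The divisor function at consecutive integers. \emph{Mathematika}, \textbf{31}:141--149, 1984.
\bibitem{JT} O.~J\"arviniemi and J.~Ter\"av\"ainen. Gaussian almost primes in almost all narrow sectors. \emph{Rev. Mat. Iberoam.}, \textbf{40}, 2024.
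\bibitem{KM} O.~Klurman and A.~P. Mangerel. Rigidity theorems for multiplicative functions. \emph{Math. Ann.}, \textbf{372}:651--697, 2018.
\bibitem{Leung} S.-K. Leung. Value distribution of multiplicative functions along linear fractional sequences. Preprint, arXiv:2608.27418.
\bibitem{LT} S.-K. Leung and C.~T\'afula. Multiplicative recurrence of M\"obius transformations. Preprint, arXiv:2409.12936.
\bibitem{MR} K.~Matom\"aki and M.~Radziwi{\l}{\l}. Multiplicative functions in short intervals. \emph{Ann. of Math.}, \textbf{183}:1015--1056, 2016.
\bibitem{MRT} K.~Matom\"aki, M.~Radziwi{\l}{\l}, and T.~Tao. An averaged form of Chowla's conjecture. \emph{Algebra Number Theory}, \textbf{9}:2167--2196, 2015.
\bibitem{Tao} T.~Tao. The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. \emph{Forum Math. Pi}, \textbf{4}:e8, 2016.
\bibitem{TT} T.~Tao and J.~Ter\"av\"ainen. The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures. \emph{Duke Math. J.}, \textbf{168}:1977--2027, 2019.
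\bibitem{Tardy} N.~Tardy. Two-point correlations of multiplicative functions with dense orbits. Preprint, arXiv:2608.26814.
\bibitem{Ten} G.~Tenenbaum. \emph{Introduction to analytic and probabilistic number theory}. American Mathematical Society, third edition, 2015.
\bibitem{Ter} J.~Ter\"av\"ainen. On the Liouville function at polynomial arguments. \emph{Amer. J. Math.}, \textbf{146}, 2024.
\bibitem{Tit} E.~C. Titchmarsh. \emph{The theory of the Riemann zeta-function}. Oxford University Press, second edition, 1986.
\end{thebibliography}

\end{document}
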